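\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}}{\hfill$\diamond$\end{remarkth}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Eq}{\mathcal E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathbf i}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\sn}{\mathsf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Hamiltonization of solids of revolution\\ without reducing the axial symmetry}
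\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solid of revolution rolling on a plane is known to be hamiltonian after reduction by $E(2)\times S^1$. We show that, for a class of heavy solids, reduction by $E(2)$ and a change of time already suffice. The Poisson bracket is smooth and has rank four on the whole five-dimensional phase space. The class contains all homogeneous prolate ellipsoids, for which this answers a question of Bolsinov, Kilin and Kazakov, and an open set of Routh spheres. We also exhibit analytic solids of revolution for which no such bracket exists, and we determine all strongly convex bodies for which one comes from a semi-basic gauge transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system are generated by the energy and a bracket that violates the Jacobi identity. The {\em hamiltonization problem} asks whether a Poisson bracket can take its place once symmetries have been divided out, possibly after a change of time. The smaller the group, the more of the motion such a bracket describes. This paper studies how small the group can be for a convex body rolling on a horizontal plane.

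\medskip
\noindent{\bf Rolling bodies and their reductions}

Let $\M$ be the phase space of the rolling body. The group $E(2)$ of rigid motions of the plane is always a symmetry, and $\M/E(2)=S^2\times\R^3$. For the Chaplygin ball, the dynamics on this quotient is hamiltonian after a change of time \cite{BM1}, and the bracket is produced by a {\em gauge transformation} of the nonholonomic one \cite{GN,BG}. A solid of revolution has the larger symmetry group $G=E(2)\times S^1$. Balseiro \cite{Bal}, and independently Garc\'ia-Naranjo and Montaldi \cite{GM}, used gauge transformations to obtain a Poisson bracket of rank two on $\M/G$, explaining the one found in \cite{BM2}. The method was developed further in \cite{BY}. For solids of revolution, all these works use the full group $G$.

Much less is known on $\M/E(2)$. Cushman and Duistermaat \cite{CD} asserted that monodromy prevents the hamiltonization of the heavy prolate ellipsoid. Bolsinov, Kilin and Kazakov \cite{BKK} found that monodromy gives no obstruction, and stated as an open question whether this system is hamiltonian. There is no obstruction near a regular invariant torus \cite{BBM}. Tsiganov \cite{Ts} constructed Poisson brackets, linear in the momenta, for which the dynamics is conformally hamiltonian up to a multiple of the generator of the $S^1$-action. The extra term can be removed on the zero level of a linear integral, and he observed that it disappears everywhere only if a multiple of the vertical angular momentum is conserved. For the Routh sphere, Bizyaev and Tsiganov \cite{BT} excluded a class of brackets linear in the momenta.

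\medskip
\noindent{\bf Results: hamiltonization on $\M/E(2)$ and its limits}

Our main result is Theorem~\ref{T:main}. Consider a heavy solid of revolution whose center of mass rises monotonically as the contact point moves from one pole to the other, or symmetrically from the equator to both poles. Suppose that its steady precessions are stable and that it has no inclined permanent rotations. We prove that its dynamics on all of $\M/E(2)$ is, after a change of time, hamiltonian for the energy and a smooth Poisson bracket of constant rank four. For these solids this strengthens the hamiltonization of \cite{Bal} (Remark~\ref{R:reduce}). The hypotheses hold for homogeneous prolate ellipsoids of any eccentricity, for the ellipsoid of \cite{BKK}, and for an open set of Routh spheres (Corollaries~\ref{C:Routh} and~\ref{C:ellipsoid}).

The corresponding statement for all solids of revolution is false. Theorem~\ref{T:obstruction} gives an obstruction to the existence of any smooth bracket, and it applies to analytic solids arbitrarily close to a ball.

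We also settle two versions of the problem for all strongly convex bodies, with no symmetry assumed (Theorem~\ref{T:class}). Semi-basic gauge transformations hamiltonize the dynamics on $\M/E(2)$ exactly for the Chaplygin balls and for a family of non-spherical solids of revolution defined by an ordinary differential equation. Without gravity, these are the only bodies hamiltonizable by any bracket. In particular, the brackets we obtain for the ellipsoid and the Routh sphere cannot be reached by the method of \cite{Bal,GM}, and they exist only in the presence of gravity.

We do not decide the case of the heavy oblate ellipsoid, nor whether the change of time can be avoided.

\section{Rolling bodies: gauge transformations and obstructions}

\subsection{Preliminaries}

Consider a smooth strongly convex body of mass $m$ and inertia tensor $\mathbb I$, with center of mass in its interior. In the body frame, let $\gamma\in S^2$ be the vertical vector, $\Omega$ the angular velocity, and $s$ the vector from the center of mass to the contact point. If $h(\gamma)>0$ is the height of the center of mass, then $s=-h\gamma-\nabla h$ and $\dot s=-\mathcal R\dot\gamma$, where $\mathcal R=\operatorname{Hess}h+h\,\mathrm{Id}$ is positive definite on $TS^2$. Put
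$$M=\mathbb I\Omega+ms\times(\Omega\times s),\qquad j=\la M,\gamma\ra,\qquad U=m\mathrm g h,\qquad H=\tfrac12\la M,\Omega\ra+U.$$
The dynamics on $N=\M/E(2)=\{(\gamma,M)\}$ is the vector field $X$ given by (see \cite{BM2})
\begin{equation}\label{E:motion}
\dot\gamma=\gamma\times\Omega,\qquad \dot M=M\times\Omega+m\dot s\times(\Omega\times s)+\gamma\times\nabla U .
\end{equation}

\begin{definition}
The system is {\em hamiltonizable on $N$} if $X=\mu\{\cdot,H\}$ for a smooth Poisson bracket and a smooth function $\mu>0$ on $N$. An almost Poisson bracket on $N$ is {\em mechanical} if $X=\{\cdot,H\}$, $\{\gamma_i,\gamma_k\}=0$ and $\{\gamma,\la a,M\ra\}=\gamma\times a$ for all $a\in\R^3$.
\end{definition}

A gauge transformation by a semi-basic 2-form changes only the brackets between momenta. Hence every invariant semi-basic dynamical gauge transformation, in the sense of \cite{BG,Bal}, induces a mechanical bracket on $N$.

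\begin{lemma}\label{L:rest}
Let $\pi$ be a bivector field on $N$ with $X=\pi(\cdot,dH)$. At a point $(\gamma,0)$ with $\nabla U(\gamma)=0$, the rank of $\pi$ is four and its kernel is spanned by $dj$.
\end{lemma}

\begin{proof}
At such a point $dH=0$. Differentiating $X=\pi(\cdot,dH)$ with respect to $M$ gives $\{\gamma,\la a,M\ra\}=\gamma\times a$ and $\{M_i,M_k\}=0$ there. Both claims follow.
\end{proof}

\subsection{Solids of revolution}\label{S:rev}

Suppose now that $\mathbb I=\operatorname{diag}(I_1,I_1,I_3)$ and $h=h(\tau)$, where $\tau=\gamma_3$. A prime denotes $d/d\tau$. We set
\begin{gather*}
\ell=h',\qquad R=h-\tau\ell,\qquad R_1=R+(1-\tau^2)\ell',\qquad z=\tau R+\ell,\qquad \delta=I_3-I_1,\\
\sa=\delta\tau-mh\ell,\qquad \sbb=I_3+mhR,\qquad \se=\sbb-\tau\sa=I_3(1-\tau^2)+I_1\tau^2+mh^2,\\
\sk=I_3+m(1-\tau^2)R^2+m\tau zR_1,\qquad P=I_1I_3+mI_1(1-\tau^2)R^2+mI_3z^2 .
\end{gather*}
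Then $s=-R\gamma-\ell e_3$, and $R,R_1>0$ are the eigenvalues of $\mathcal R$. For $|\tau|<1$, let $\alpha$ and $\beta$ be the coefficients of $\gamma$ and $e_3$ when $\Omega$ is written in the basis $\gamma,e_3,\gamma\times e_3$. The coefficient of $e_3$ in $M$ is $y=\sa\alpha+\sbb\beta$. The functions
\begin{align*}
x&=(1-\tau^2)\alpha=\gamma_1\Omega_1+\gamma_2\Omega_2,\\
u&=(1-\tau^2)y=M_3-\tau j=\sbb(1-\tau^2)\Omega_3-(I_1\tau+mhz)x
\end{align*}
are smooth on $N$. The linear map $(x,\Omega_3)\mapsto(j,M_3)$ is smooth in $\tau\in[-1,1]$ and has determinant $P$.

By \eqref{E:motion}, along any motion $(x,\Omega_3)$ depends on $\tau$ as a solution of Chaplygin's linear system (cf.\ \cite{BM2,Bal})
\begin{equation}\label{E:lin}
\begin{aligned}
Px'&=-I_3\big[mz(R_1-R)x+\sk\Omega_3\big],\\
P\Omega_3'&=mR\big[I_1(R_1-R)x+(I_1\tau R_1-I_3z)\Omega_3\big].
\end{aligned}
\end{equation}
In terms of $\Omega_n=\la\Omega,\gamma\ra=x+\tau\Omega_3$, this system reads
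\begin{equation}\label{E:ju}
j'=m\big[\ell R_1\Omega_n-h(1-\tau^2)\ell'\beta\big],\qquad u'=-j-mhR\,\Omega_n .
\end{equation}
Let $\Pi$ be the plane of solutions of \eqref{E:lin} on $[-1,1]$. Each point of $N$ determines a solution, so linear functions on $\Pi$ are first integrals of $X$. They are the {\em gauge momenta} of \cite{Bal}.

Let $Y=\partial_\varphi$ be the generator $(\gamma\times e_3,M\times e_3)$ of the $S^1$-action, with $\varphi$ the longitude of $\gamma$, and define $p$ by
\begin{equation}\label{E:Liouville}
p\,d\tau+u\,d\varphi=\la M,d\gamma\times\gamma\ra .
\end{equation}
For $|\tau|<1$ we use as coordinates $\tau,p,\varphi$ and the point of $\Pi$. Then
\begin{gather}
H=\frac{(1-\tau^2)p^2}{2(I_1+m|s|^2)}+W,\qquad W=T+U,\qquad 2T=\alpha j+\beta M_3,\notag\\
X=H_p\,\partial_\tau-H_\tau\,\partial_p+\beta\,\partial_\varphi .\label{E:X}
\end{gather}
The function $(1-\tau^2)W$ is smooth on $[-1,1]\times\Pi$. Differentiating with \eqref{E:lin} gives $W_\tau=U'-\alpha y$ and
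\begin{equation}\label{E:Wtt}
W_{\tau\tau}=U''+\frac{(P+mhR\se)\,\alpha^2+I_3\sk\,y^2/P}{(1-\tau^2)\sbb}+\Big(\log\frac{(1-\tau^2)\sqrt P}{\sbb}\Big)'\alpha y .
\end{equation}

The fields $X$ and $Y$ are dependent at two kinds of points. The {\em vertical rotations} are the points with $\tau=\pm1$ and $M\parallel e_3$; they form two lines of zeros of both fields. The {\em steady precessions} are the circles with $|\tau|<1$, $p=0$ and $\alpha y=U'$; on them $X=\beta Y$.

\subsection{The bodies hamiltonized by gauge transformations}

\begin{theorem}\label{T:class}
For a strongly convex body with arbitrary inertia tensor, the following are equivalent.
\begin{enumerate}
\item[$(i)$] Some invariant semi-basic dynamical gauge transformation induces on $N$ a Poisson bracket multiplied by a positive function.
\item[$(ii)$] Some mechanical bracket on $N$ has an integrable characteristic distribution.
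\item[$(iii)$] The system with $\mathrm g=0$ is hamiltonizable on $N$.
\item[$(iv)$] Either $h$ is constant, or the body is a solid of revolution satisfying
\begin{equation}\label{E:ODE}
\sn h\,h''+\sa R_1\,h'=0,\qquad \sn=I_1+\delta\tau^2+m(1-\tau^2)\ell^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(i)$ implies $(ii)$. Each of $(ii)$ and $(iii)$ yields a 1-form $\theta=dj-\vartheta$, with $\vartheta$ semi-basic over $S^2$, such that $\theta\wedge d\theta=0$ and $\theta(X)=0$. In case $(ii)$, such a form spans the kernel of the bracket. In case $(iii)$, Lemma~\ref{L:rest} gives a generator of the kernel near $M=0$ that equals $dj$ at $M=0$. We pull it back by $M\mapsto tM$, divide by $t$ and let $t\to0$. Both identities pass to the limit, because $X$ is homogeneous.

We deduce $(iv)$. If $V$ is tangent to the fibers of $N\to S^2$ and $V(j)=0$, then $\ii_Vd\theta$ is both semi-basic and a multiple of $\theta$, so it vanishes. Thus $\vartheta$ depends only on $(\gamma,j)$. Since $X(j)$ is quadratic in $M$, the quadratic terms of $\theta(X)=0$ give
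\begin{equation}\label{E:star}
X(j)=j\,\vartheta_1(\dot\gamma)
\end{equation}
for a 1-form $\vartheta_1$ on $S^2$. Write $\Omega=\Omega_n\gamma+v\times\gamma$, where $v=\dot\gamma$. With $\iota=\la\mathbb I\gamma,\gamma\ra$, $\sn=\iota+m|\nabla h|^2$ and $\mathbf w=\frac12\nabla(\iota-mh^2)$, we have
$$j=\sn\Omega_n+\la\mathbf w,v\times\gamma\ra,\qquad X(j)=m\Omega_n\la\mathcal Rv,\nabla h\ra-mh\la\mathcal Rv,v\times\gamma\ra .$$
The terms in $\Omega_n$ of \eqref{E:star} give $\vartheta_1(v)=m\la\mathcal Rv,\nabla h\ra/\sn$. The other terms say that every $v$ is an eigenvector of
\begin{equation}\label{E:scalar}
v\mapsto\sn h\,\mathcal Rv+\la\nabla h,\mathcal Rv\ra\,\mathbf w .
\end{equation}
So this operator is scalar. As $\mathcal R$ is symmetric and invertible, on $O=\{\nabla h\ne0\}$ the vectors $\mathbf w$ and $\nabla\iota$ are parallel to $\nabla h$, and $\nabla h$ is an eigenvector of $\mathcal R$. Hence the gradient lines of $h$ are great circles, and locally in $O$ the function $h$ depends only on the distance to one of its level curves. Wherever $h$ and $\iota$ are symmetric about a common axis, equality of the two eigenvalues of \eqref{E:scalar} is \eqref{E:ODE}. It remains to prove this symmetry when $O\neq\emptyset$.

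Suppose that $\mathbb I$ is not scalar. The gradient lines $e^{t\mathbb I}\gamma/|e^{t\mathbb I}\gamma|$ of $\iota$ are great circles on an open set, so $\det(\gamma,\mathbb I\gamma,\mathbb I^2\gamma)\equiv0$ and two moments of inertia agree. Then $dh\wedge d(\tau^2)=0$ on $S^2$, and $h=h(\tau)$.

Suppose that $\mathbb I$ is scalar. Equality of the eigenvalues of \eqref{E:scalar} shows that the second eigenvalue of $\mathcal R$ is constant along the level curves of $h$, and hence so is their geodesic curvature. On a component of $O$ these curves are therefore arcs of coaxial circles. There \eqref{E:ODE} gives $|\ell'|\le\mathrm{const}\,|\ell|$ away from the poles, so $\ell$ cannot tend to zero at any other point. The component is then the whole sphere minus the poles, and $h=h(\tau)$.

Finally, assume $(iv)$. We prove $(i)$ for every $\mathrm g$, which also gives $(iii)$. For constant $h$ this is the hamiltonization of the Chaplygin ball \cite{BM1,GN}. Otherwise, since $j=\sn\Omega_n+(1-\tau^2)\sa\beta$, equations \eqref{E:ju} and \eqref{E:ODE} give $j'=m\ell R_1j/\sn$. So there is a basis of gauge momenta $J_1=g_1(\tau)j$, $J_2=g_2(\tau)j+f_2(\tau)M_3$, with $f_2>0$ on $[-1,1]$. For the semi-basic gauge transformation of \cite[Sec.~3]{Bal}, the hamiltonian vector field of a gauge momentum $gj+fM_3$ is its generator, which projects to $fY$ on $N$. The induced mechanical bivector is therefore
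$$\partial_\tau\wedge\partial_p+f_2(\tau)\,\partial_\varphi\wedge\partial_{J_2},$$
and its quotient by $f_2$ is Poisson.
\end{proof}

\begin{remark}\label{R:family}
Near a constant solution, \eqref{E:ODE} is a regular second-order equation on $[-1,1]$. So for any $m,I_1,I_3,h(0)$ and small $h'(0)\neq0$ it defines a strongly convex body. This body is not a sphere, because $h''(0)\ne0$. Thus the integral proportional to $j$ required in \cite{Ts} does occur, and these solids are exceptions to the last remark of \cite[Sec.~3]{Bal}. The same observation shows that no unbalanced sphere satisfies \eqref{E:ODE}. No non-spherical ellipsoid centered at its center of mass does either, since $h'(0)=0$ forces $h'\equiv0$.
\end{remark}

\subsection{Heavy solids that cannot be hamiltonized}

\begin{theorem}\label{T:obstruction}
Consider a solid of revolution with $\mathrm g>0$. Suppose that $h$ has critical points $\tau_1<\tau_2$ in $(-1,1)$, with $h(\tau_1)=h(\tau_2)>h(\tau)$ for $\tau_1<\tau<\tau_2$. If the system is hamiltonizable on $N$, then the solutions of \eqref{E:lin} with $j(\tau_1)=0$ satisfy $j(\tau_2)=0$.

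In particular, if $I_1\ne I_3$ and $\varepsilon>0$ is small, the solid with $h=r+\varepsilon\tau^2(1-\tau^2)$ is not hamiltonizable on $N$.
\end{theorem}

\begin{proof}
Over the origin of $\Pi$ there is an orbit, with $\varphi$ constant and $\dot\tau>0$, that tends to rest states at $\tau_1$ and $\tau_2$ as $t\to-\infty$ and $t\to+\infty$. It lies in one symplectic leaf, which has dimension four by Lemma~\ref{L:rest}. Where the rank is four, the flow of $X$ preserves the symplectic foliation. Hence the conormal line along the orbit is spanned by a covector $\theta(t)$ transported by the flow.

Since $\theta(X)=0$ and $\beta=0$ on the orbit, we can write $\theta=a\,d\varphi+a_1\,dH+b(t)$ with $b(t)\in\Pi^*$. Regard $j(\tau)$ and $\beta(\tau)$ as elements of $\Pi^*$. They are independent, because $\beta=0$ implies $\alpha j=2T$. By \eqref{E:X}, $a$ is constant and $\dot b=-a\beta(\tau)$. By Lemma~\ref{L:rest}, the direction of $b(t)$ tends to those of $j(\tau_1)$ and $j(\tau_2)$ at the two ends. If $a\ne0$, it would tend to that of $\beta(\tau_2)$ as $t\to+\infty$. So $a=0$, $b$ is constant, and $j(\tau_1)\parallel j(\tau_2)$.

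In the example, $\tau_2=-\tau_1=1/\sqrt2$. Put $h_1=\tau^2(1-\tau^2)$. For $\varepsilon=0$ we have $P=I_1I_3+mr^2(I_1+\delta\tau^2)$, and a solution with $j\equiv0$ is $\Omega_3=P^{-1/2}$, $x=-I_3\tau\Omega_3/I_1$. By \eqref{E:ju} and an integration by parts, up to $O(\varepsilon^2)$,
$$j(\tau_2)=-\frac{\varepsilon mr}{I_1}\int_{\tau_1}^{\tau_2}\frac{\delta\tau h_1'+(I_1+\delta\tau^2)h_1''}{\sqrt P}\,d\tau=\varepsilon mrI_3\delta\int_{\tau_1}^{\tau_2}\frac{\tau h_1'}{P^{3/2}}\,d\tau .$$
The last integral is positive.
\end{proof}

\section{Hamiltonization of solids of revolution on $\M/E(2)$}

\begin{theorem}\label{T:main}
Consider a strongly convex solid of revolution with $\mathrm g>0$, and assume:
\begin{enumerate}
\item[\rm(H1)] either {\rm(I)} $h'>0$ on $[-1,1]$, or {\rm(II)} $h$ is even, $h''(0)>0$ and $h'>0$ on $(0,1]$;
\item[\rm(H2)] $\sa h'\le0$ on $[-1,1]$;
\item[\rm(H3)] $W_{\tau\tau}>0$ at every steady precession.
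\end{enumerate}
Then the system is hamiltonizable on $N$. The Poisson bracket and the function $\mu$ can be chosen $S^1$-invariant, with the bracket of rank four everywhere. Its symplectic leaves are the level sets of a smooth function of the two gauge momenta.
\end{theorem}

Hypothesis (H2) says that no steady precession with $h'\neq0$ has $\beta=0$; that is, there are no inclined permanent rotations. Hypothesis (H3) is the stability of the steady precessions.

We first choose the leaves. On them we build a nondegenerate 2-form that describes the dynamics and is closed near the equilibria. We then multiply it by a rapidly growing first integral, so that the correction which makes it closed has a favourable sign. The hypotheses are in force for the rest of this section.

\subsection{Gauge momenta and steady precessions}

By (H3), over each point of $\Pi$ the function $W$ has at most one critical point in $(-1,1)$, and it is a strict global minimum. It follows that the joint level sets of $H$ and the gauge momenta, which we call {\em fibers}, are connected, and that each steady precession is a whole fiber. On a fiber containing a vertical rotation, every orbit tends to a vertical rotation. All other fibers are tori, on which the motion is periodic modulo the $S^1$-action. Letting $\alpha\to0$ with $\alpha y=U'$ in \eqref{E:Wtt}, we also see that $\sk\ge0$.

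\begin{lemma}\label{L:cone}
Let $\tau_*=-1$, or let $\tau_*=0$ in case {\rm(II)}. A solution of \eqref{E:lin} with $u(\tau_*)=0$ and $j(\tau_*)>0$ satisfies $x>0>u$ on $(\tau_*,1]$.
\end{lemma}

\begin{proof}
Wherever $u=0$, the functions $j$ and $\Omega_n$ have the same sign, since $j\Omega_n=2T$ (at a pole, $j\Omega_n=I_3\Omega_3^2$). So $u'(\tau_*)<0$ by \eqref{E:ju}. If $\tau_*=0$, then $x(0)=\Omega_n>0$. If $\tau_*=-1$, then $x=0>\Omega_3$ there, so $x'(-1)>0$. Thus the inequalities hold just after $\tau_*$.

In $(-1,1)$, the first equation of \eqref{E:lin} has the form $x'=c_1x+c_2u$ with $c_2\le0$. So $x$ stays positive as long as $u\le0$. At a first zero of $u$ we would have $\Omega_n=\se\alpha/\sbb>0$ and hence $u'<0$, which is impossible. At $\tau=1$ we have $u=-(I_1+mh^2)x$. If both vanished there, then $x'(1)$ and $u'(1)$ would both have the sign of $-\Omega_3\ne0$, contradicting $x'(1)\le0\le u'(1)$.
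\end{proof}

Let $J_\pm\in\Pi^*$ be the value of $u$ at $\tau=\pm1$. The vertical rotations with $\tau=\pm1$ map isomorphically onto the line $J_\pm=0$. By the lemma, $J_+$ and $J_-$ are independent. We use on $\Pi$ the coordinates
$$J=J_--J_+,\qquad K=J_-\ \text{ in case (I)},\qquad K=\tfrac12(J_++J_-)\ \text{ in case (II)},$$
so that $\partial_KJ_\pm=1$. Put $\tau_0=-1$ in case (I) and $\tau_0=0$ in case (II).

Two discrete symmetries preserve $X$ and $H$ and reverse $Y$. The {\em mirror}, a reflection in a meridian plane, changes the signs of $\varphi,J,K$. In case (II) there is also the {\em flip}, a half-turn about $e_1$. It sends $J_\pm$ to $-J_\mp$, so it fixes $J$ and changes the signs of $\tau,p,K$. Hence in case (II) $K$ is a multiple of $u(0)$, and Lemma~\ref{L:cone} with $\tau_*=-1$ shows that the factor is positive.

Mark with a subscript $0$ the solution of Lemma~\ref{L:cone} for $\tau_*=\tau_0$. It spans the line $K=0$. So on $[\tau_0,1]$ the function $K$ is a nowhere vanishing multiple of
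$$\sbb(x_0\Omega_3-\Omega_{3,0}x)=x_0y-u_0\alpha,$$
and evaluation at $\tau_0$ shows that the factor is positive. Therefore $K$ has the sign of $\Omega_3$ on the vertical rotations with $\tau=1$, and
\begin{equation}\label{E:K}
K=k_1(\tau)\alpha+k_2(\tau)y,\qquad k_1,k_2>0\text{ on }(\tau_0,1],\qquad k_1(\tau_0)=0 .
\end{equation}
On a steady precession with $\tau>\tau_0$ we have $\alpha y=U'>0$ and $\sbb\beta=y-\sa\alpha$. So (H2) gives
\begin{equation}\label{E:sign}
\operatorname{sign}\beta=\operatorname{sign}K,\qquad \sbb|\beta|\ge|y|,\qquad K^2\ge4k_1k_2U' .
\end{equation}
In case (II) the first two relations also hold for $\tau=0$, and for $\tau<0$ by the flip. Finally, $\alpha$ and $\beta$ are bounded on the steady precessions lying over a compact subset of $\Pi$. Near the poles this follows from $\alpha\big(\sbb\Omega_3-(I_1\tau+mhz)\alpha\big)=U'$.

\subsection{The Casimir function}

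We look for leaves that lie over the orbits of a vector field
$$Z=\partial_K+\Lambda\,(J\partial_J+K\partial_K)$$
on $\Pi$. Note that $Z(W)=W_K+2\Lambda T$, and that $Z(J_\pm)=1$ on the line $J_\pm=0$.

Near a vertical rotation with $\tau=\pm1$, put
$$\sigma=\beta-\frac{Z(W)}{Z(J_\pm)}=\frac{(\beta-W_K)+\Lambda(J_\pm\beta-2T)}{1+\Lambda J_\pm}.$$
Here $W_K=\Omega_n\partial_Kj+\beta\partial_Ku$ and $2T=\Omega_nj+\beta u$. The coefficients of $J_\pm-u$ vanish at $\tau=\pm1$, and $(1-\tau^2)\beta$ is smooth. So $\sigma$ is smooth, and at the vertical rotation
\begin{equation}\label{E:sigma}
\sigma=c_\pm\Omega_3-\Lambda I_3\Omega_3^2
\end{equation}
for constants $c_\pm$. To the vertical rotation we also attach the polynomial
$$q(t)=\alpha(\sa\alpha+\sbb t)-U',\qquad\text{where }\alpha=\pm(\Omega_3-t),\quad\tau=\pm1 .$$
When steady precessions converge to it, their values of $\beta$ accumulate at roots of $q$.

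\begin{lemma}\label{L:Z}
There is a smooth function $\Lambda$, odd under the discrete symmetries, such that:
\begin{enumerate}
\item[$(a)$] $Z(K)\ge\frac12$, and $\Lambda\operatorname{sign}K$ is bounded below;
\item[$(b)$] at each vertical rotation, $q$ has no zero on the closed segment from $0$ to $\sigma$;
\item[$(c)$] on steady precessions, $Z(W)$ has the sign of $K$. In case {\rm(II)}, the steady precessions near $K=0$ form a graph $\tau=\tau(J,K)$, on which $\beta/K$ and $Z(W)/K$ extend to smooth positive functions.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\Lambda=\Lambda_0(J)+\lambda K$ with $\lambda\ge0$. In case (II), let $\Lambda_0=0$. In case (I), the line $K=0$ carries the vertical rotations with $\tau=-1$, for which $q(0)=\sa\Omega_3^2-U'<0$. On this line put $\Lambda_0=c_-\chi(\Omega_3)/(I_3\Omega_3)$, where $0\le\chi\le1$ is even, vanishes near $0$, and equals $1$ outside a small interval. Then $\sigma=c_-(1-\chi)\Omega_3$, so $(b)$ holds on this line.

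It suffices to show that, near each point of $\Pi$, the remaining conditions hold whenever $\lambda$ exceeds some constant. We can then choose a smooth symmetric $\lambda$ that is large enough everywhere. For $(a)$ this is clear, since $\Lambda_0$ is bounded.

At $\tau=1$, (H2) gives $q(t)<0$ whenever $t\Omega_3\le0$. By \eqref{E:sigma}, increasing $\lambda$ moves $\sigma$ towards this half-line, and into it if $\Omega_3\ne0$ and $\lambda$ is large. For small $\Omega_3$, condition $(b)$ holds with $\lambda=0$, and so with every $\lambda\ge0$. In case (II), the flip takes care of $\tau=-1$.

Near a point with $K\ne0$, condition $(c)$ holds for large $\lambda$, because on steady precessions $W_K$ is bounded and $T$ is bounded away from zero. Consider now a point with $K=0$. In case (I), by \eqref{E:sign}, steady precessions over nearby points are close to the vertical rotation. So $\beta$ is close to a root of $q$, and $\beta-\sigma$ has the sign of $\beta$ by $(b)$. This gives $(c)$ for $\lambda=0$, and hence for all $\lambda\geq0$.

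In case (II), the graph exists by (H3), and $\tau(J,0)=0$. On it, $\beta$ and $W_K$ vanish for $K=0$, so they are divisible by $K$. From $\alpha y=U'$ we get $\tau=O(y)$. Hence $K=O(y)=O(\beta)$ by \eqref{E:K} and \eqref{E:sign}, and $\beta/K>0$. The function $Z(W)/K=W_K/K+2\lambda T$ is positive for large $\lambda$ if $J\ne0$. At the origin it equals $W_{KK}>0$.
\end{proof}

By $(a)$, the orbit of $Z$ through any point of $\Pi$ meets the line $K=0$ exactly once. Let $C$ be the value of $J$ at the intersection. Then $C$ is smooth and $\partial_JC>0$. As a function on $N$ it is a submersion: the map $N\to\Pi$ is a submersion off the vertical rotations, and $Z$ is transverse to the lines $J_\pm=0$.

We call the level sets of $C$ {\em leaves}. {\bf From now on, forms and exterior derivatives are taken along the leaves}, and depend smoothly on the point of $N$. ``Invariant'' refers to the $S^1$-action. We write
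$$dH=H_\tau d\tau+H_pdp+w\,dK,\qquad w=Z(W)/Z(K).$$
The form $d\tau\wedge dp\wedge d\varphi\wedge dj\wedge dM_3$ is, up to sign, the standard volume of $N$. Consequently $\vol=d\tau\wedge dp\wedge d\varphi\wedge dK$ extends to a smooth volume form along the leaves. By \eqref{E:X}, it is preserved by $X$ and $Y$, and
\begin{equation}\label{E:Nambu}
\ii_X\ii_Y\vol=dH\wedge dK .
\end{equation}
Let $\Eq$ be the set of equilibria of $X$. It consists of the vertical rotations and, in case (II), the circles $\tau=p=K=0$. By \eqref{E:Nambu} and $(c)$, it is also the critical set of $H$ along the leaves.

\begin{definition}
An invariant 2-form $\omega$ is {\em adapted} if $\ii_X\omega=\mu\,dH$ and $dH\wedge\omega=\nu\,\ii_X\vol$ for smooth functions $\mu,\nu$. It is {\em positive} if $\mu,\nu>0$. It has {\em momentum} $\widetilde K$ if $\ii_Y\omega=d\widetilde K$.
\end{definition}

Contracting the second identity with $\ii_X(\omega\wedge\omega)=2\mu\,dH\wedge\omega$ in mind, we find $\omega\wedge\omega=2\mu\nu\,\vol$. So {\em Theorem~\ref{T:main} follows once we find a closed positive adapted form on $N$}. If $\ii_X\omega=\mu\,dH$ and $\omega$ has momentum $\widetilde K(H,K,C)$, then \eqref{E:Nambu} shows that $\omega$ is adapted, with $\nu=\partial_K\widetilde K$.

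\subsection{Closed forms near the equilibria}

We use two classical facts, both with parameters. If $H$ is a nondegenerate quadratic form on $\R^n$, then a smooth form $\Phi$ of degree less than $n$ with $dH\wedge\Phi=0$ is divisible by $dH$ \cite{dR}. A smooth even function of $t$ is a smooth function of $t^2$ \cite{Wh}.

\begin{lemma}\label{L:pole}
A vertical rotation is a nondegenerate critical point of $H$ on its leaf. It is a minimum for $\tau=-1$ in case {\rm(I)}, and has index two otherwise. Near it there is a closed positive adapted form with momentum $K+\kappa(H,C)$, where $\kappa$ vanishes at the critical value $H=E_*(C)$. This momentum has a nondegenerate critical point of index two.
\end{lemma}

\begin{proof}
{\em The linearization.} By \eqref{E:Liouville}, the form $\omega_\pm=d\tau\wedge dp+d\varphi\wedge dJ_\pm$ is smooth near the point, since $(1\mp\tau)d\varphi$ is. Its square is a positive multiple of $\vol$, and
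$$\ii_Y\omega_\pm=dJ_\pm,\qquad \ii_{X-\sigma Y}\omega_\pm=dH$$
(compare the decomposition in \cite{Ts}). Let $L$ be the linearization of $X$ on the leaf. By \eqref{E:motion}, a vector in the kernel of $L-tY$ satisfies, to first order, $\Omega=\alpha\gamma+te_3$ and $q(t)\,\gamma\times e_3=0$. So by $(b)$, $L-tY$ is invertible for $t$ between $0$ and $\sigma$. Its quadratic hamiltonian $H_t$ with respect to $\omega_\pm$ is then nondegenerate, and $H_\sigma$ is the quadratic part of $H$. The index is constant along each line of vertical rotations, and (H1) gives its value at $\Omega_3=0$.

{\em A closed form.} In Morse coordinates, $H=E_*\pm r_1\pm r_2$, where $r_i=x_i^2+y_i^2$. Let $\Theta_1,\Theta_2$ generate the rotations of the two planes. By division, $\ii_X\vol=dH\wedge\varpi$ for a 2-form $\varpi$, and $dH\wedge d\varpi=0$. Cartan's formula gives $dH\wedge\mathcal L_{\Theta_i}\varpi=dH\wedge d\ii_{\Theta_i}\varpi$. Hence, modulo $dH$, the form $\varpi$ differs from its torus average $\bar\varpi$ by an exact form.

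The function $\bar\varpi(\Theta_1,\Theta_2)$ is constant on the local levels of $H$. Each level meets $r_1r_2=0$, so this function vanishes. The vector field dual to $dH\wedge\bar\varpi$ is therefore a combination of $\Theta_1,\Theta_2$ with smooth torus-invariant coefficients. In other words, $\bar\varpi\equiv\sum a_i\,dx_i\wedge dy_i$ modulo $dH$, where $a_i$ may be written as a smooth function of $(r_i,H,C)$. Modulo $dH$, this is the differential of the smooth form
$$\sum_i\frac1{2r_i}\Big(\int_0^{r_i}a_i(t,H,C)\,dt\Big)(x_idy_i-y_idx_i).$$
We obtain an exact form $\omega$ with $dH\wedge\omega=\ii_X\vol$, and we average it over the $S^1$-action. Then $dH\wedge\ii_X\omega=0$, so by division $\omega$ is adapted, with $\nu=1$. By \eqref{E:Nambu}, its momentum differs from $K$ by a function $\kappa$ that is constant on the local levels of $H$. This function is smooth in $(H,C)$: restrict it to a curve transverse to the critical level or, at a minimum, to a coordinate axis. We normalize it by subtracting a function of $C$.

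{\em Positivity.} The linear field $L$ preserves each $H_t$. So there is a unique constant 2-form $\omega_t$ with $dH_t\wedge\omega_t=\ii_L\vol$. If $\omega_t$ were degenerate, it would be decomposable, and $L$ would have a kernel. For $t=0$ it is a positive multiple of $\omega_\pm$, and for $t=\sigma$ it is the value of $\omega$ at the point. By continuity, $2\mu\,\vol=\omega\wedge\omega$ is positive. The same deformation shows that the Hessian of the momentum has the signature $(2,2)$ of that of $J_\pm$.
\end{proof}

\begin{lemma}\label{L:circle}
In case {\rm(II)}, the circle $\tau=p=K=0$ is a Morse--Bott minimum of $H$ on its leaf. Near it there is a closed positive adapted form with momentum $K$.
\end{lemma}

\begin{proof}
The first claim follows from (H3) and $(c)$. Let $\mu(K,C)>0$ be the value of $\beta/w$ on the graph in $(c)$. The function $\beta-\mu w$ vanishes on the regular level $H_\tau=H_p=0$. So it equals $\zeta(X)$ for an invariant form $\zeta=\zeta_1d\tau+\zeta_2dp$. Then
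$$\omega=d\varphi\wedge dK+\mu\,d\tau\wedge dp+dK\wedge\zeta$$
is positive and adapted, with momentum $K$. We average it over the flip.

Now $d\omega$ is a 3-form in $(\tau,p,K)$, invariant under $-\mathrm{Id}$. In Morse coordinates equivariant under $-\mathrm{Id}$, its coefficient is odd, so its $SO(3)$-average vanishes. For a rotation field $\Theta$, the form $\ii_\Theta d\omega$ is divisible by $dH$, so $\mathcal L_\Theta d\omega$ is the product of $dH$ and an exact form. Averaging gives $d\omega=dH\wedge d\xi$ for a 1-form $\xi$ in $(\tau,p,K)$. The form $\omega+dH\wedge\xi$ is closed and adapted, has momentum $K$, and agrees with $\omega$ on the circle.
\end{proof}

\subsection{An almost symplectic form on the leaves}

Closed positive adapted forms can be glued by a partition of unity in $C$. We therefore fix a value $c_0$ and work, for all energies, on $C^{-1}(\mathcal I)$. Here $\mathcal I$ is an interval around $c_0$, which we shrink finitely many times. In case (II), all constructions are made compatible with the flip.

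\begin{proposition}\label{P:almost}
On $C^{-1}(\mathcal I)$ there is a positive adapted form $\omega_0$ that is closed near $\Eq$. It has a momentum $K_1(H,K,C)$ that vanishes at the minima of $H$ and has nondegenerate critical points of index two at the vertical rotations.
\end{proposition}

\begin{proof}
{\em Step 1.} Near each vertical rotation of the leaf $c_0$, Lemma~\ref{L:pole} gives a closed positive adapted form with momentum $K+G(H,K,C)$, where $G=0$ for $H=E_*(C)$. If two vertical rotations lie in one fiber, we need the same $G$ for both. This happens only in case (II) with $c_0=0$.

In that situation, average the form at $\tau=1$ over the mirror, so that $\kappa(H,0)=0$. The value $K_*(C)$ of $K$ at this vertical rotation has a simple zero at $C=0$. Hence $f=K_*/(K_*-\kappa)$ is smooth near $H=E_*$, where it equals $1$. An invariant primitive $\theta$ of the form satisfies $\theta(Y)=-(K-K_*+\kappa)$. Therefore $d(f\theta)$ is closed, adapted and positive near the point, and it has momentum $fK$. The function $G=(f-1)K$ is odd in $K$, so by the flip it also serves at $\tau=-1$.

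{\em Step 2.} Summing over the fibers of the leaf $c_0$ that contain vertical rotations, set
$$K_1=K+\sum\chi(K)\,\rho(H-E_*(C))\,G .$$
Both cutoffs take values in $[0,1]$. The function $\chi$ has small support and equals $1$ near the value of $K$ on the fiber. The function $\rho$ equals $1$ near $0$, is supported in $(-\varepsilon,\varepsilon)$, and satisfies $|t\rho'(t)|\le\varepsilon$. Then $\partial_KK_1=1+O(\varepsilon)>0$. We claim that
\begin{equation}\label{E:mono}
\partial_KK_1+w\,\partial_HK_1>0\quad\text{on steady precessions.}
\end{equation}
No steady precession shares a fiber with a vertical rotation. So those in the support of $\chi\rho$ are close to one, and on them $w$ is bounded. The left side of \eqref{E:mono} is then $1+\chi\rho\,w\,\partial_HG+O(\varepsilon)$. Contracting the local form with $X=\beta Y$ gives
$$1+\partial_KG+w\,\partial_HG=\mu w/\beta .$$
By $(b)$, the right side is bounded below by a positive constant, and $\partial_KG=O(\varepsilon)$. This proves \eqref{E:mono} for small $\varepsilon$.

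{\em Step 3.} The conditions $\ii_Y\omega=dK_1$ and $\ii_X\omega=\mu\,dH$ with $\mu>0$ are convex. Near $\Eq$ they are met by the closed forms of Step 1 and Lemma~\ref{L:circle}. Where $X$ and $Y$ are independent, they can be met by linear algebra, since both fields annihilate $H$ and $K_1$. Near the remaining steady precessions they are met by
$$\partial_KK_1\Big(d\varphi\wedge dK+\frac\beta w\,d\tau\wedge dp\Big)+\partial_HK_1\,d\varphi\wedge dH,$$
for which $\mu=(\beta/w)(\partial_KK_1+w\,\partial_HK_1)>0$. A partition of unity and averaging give $\omega_0$.
\end{proof}

We now write $K$ for $K_1$, and $\vol$ for $\partial_KK_1\,\vol$. The fibers and \eqref{E:Nambu} are unchanged, and
\begin{equation}\label{E:om0}
\ii_Y\omega_0=dK,\qquad \ii_X\omega_0=\mu_0\,dH,\qquad dK\wedge\omega_0=\mu_0\,\ii_Y\vol,\qquad d\omega_0=e\,\ii_Y\vol,
\end{equation}
where $\mu_0>0$, and $e$ vanishes near $\Eq$.

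On each leaf, $H$ is proper, has a single local minimum $E_0$ (attained at a point or on a circle), and otherwise has only critical points of index two. So the leaves and the levels $\Sigma=\{H=E,\ C=c\}$ are connected. As $K$ has no local extrema on a leaf, the functions
$$K^\pm(E,c)=\max_\Sigma(\pm K)$$
are continuous, and increase strictly from $0$ as $E$ increases from $E_0$. A steady precession is a local maximum of $K|_\Sigma$ if $\beta>0$, and a local minimum if $\beta<0$. Being a whole fiber, it is a global one. Thus $\beta$ still has the sign of $K$.

\subsection{Closing the form}

On a torus fiber, $\oint dt$ denotes the integral over one period of the motion modulo $S^1$. For an invariant function $F$, we put $\int_\Sigma F=\int\big(\oint F\,dt\big)dK$. By \eqref{E:Nambu}, this is the integral against the Liouville measure divided by $2\pi$. It is smooth in $(E,c)$ if $F$ vanishes near $\Eq$.

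\begin{proposition}\label{P:close}
Let $\omega'$ be a positive adapted form, with $\ii_X\omega'=\mu'dH$ and $d\omega'=F\,\ii_Y\vol$. Suppose that $F=0$ near $\Eq$, that $\int_\Sigma F=0$ for all $\Sigma$, and that on each torus $\Sigma\cap\{K=k\}$
\begin{equation}\label{E:period}
\oint\mu'dt+\int_{\Sigma\cap\{K\ge k\}}F>0 .
\end{equation}
Then there is a closed positive adapted form on $C^{-1}(\mathcal I)$.
\end{proposition}

\begin{proof}
For $E>E_0$, the quotient $(\Sigma\setminus\Eq)/S^1$ is a connected oriented surface. On it, the 2-form $F\,dK\wedge dt$ has compact support and integral zero, so it has a compactly supported primitive. For nearby $(E,c)$ the supports lie in a product family, so the primitive can be chosen to depend smoothly on $(E,c)$. Near $E_0$ we take it to be zero. A partition of unity in $(H,C)$ then gives an invariant 1-form $\xi$, vanishing near $\Eq$, with $\xi(Y)=0$ and $dH\wedge d\xi=F\,\ii_Y\vol$.

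The form $\omega=\omega'+dH\wedge\xi$ is closed and adapted. It has the same $\nu$ as $\omega'$, and $\mu=\mu'-\xi(X)$. On equilibria and steady precessions, $\mu=\mu'>0$. On a torus, Stokes' theorem identifies $\oint\mu\,dt$ with the left side of \eqref{E:period}. So $\mu$ has a positive time average along every orbit. By Birkhoff's theorem, its integral against any compactly supported $X$-invariant probability measure is positive.

The rest is a standard averaging argument. Let $\mu_T$ be the average of $\mu$ along the flow over the time interval $[0,T]$. On a compact $X$-invariant set, $\mu_T>0$ for large $T$; otherwise a weak limit of orbit averages would contradict the last paragraph. Moreover, $\mu_T=\mu+X(f_T)$, where $f_T=\frac1T\int_0^Tt\,\mu_t\,dt$. Choose a partition of unity $\chi_i(H,C)$ with compact supports, and times $T_i$ such that $\mu_{T_i}>0$ on the support of $\chi_i$. Then
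$$\omega-dH\wedge d\Big(\sum\chi_if_{T_i}\Big)$$
is closed and adapted, with the same $\nu$ and with $\mu$ replaced by $\sum\chi_i\mu_{T_i}>0$.
\end{proof}

To produce $\omega'$ we use {\em weights}. These are smooth functions $n(k,c)\ge0$, nondecreasing in $k$, defined for the values $k\ge0$ that $K$ takes on the leaf $c$. We suppress $c$ and write $n'=\partial_kn$. Given positive continuous functions $d,\varepsilon$ of $(E,c)$, we call $n$ {\em steep} if
$$n(K^+-d)\le\varepsilon\,n(K^+)\qquad\text{whenever }K^+\ge d .$$
Steep weights exist for any $d$ and $\varepsilon$: take $\partial_k\log n$ large. They may be taken constant on sufficiently short intervals around finitely many given values of $k$. They may also be taken positive, or to vanish exactly on a given interval $[0,k_0]$.

\begin{lemma}\label{L:steep}
Let $\mu_0>0$ and $e$ be any invariant functions, with $e=0$ near $\Eq$. There is a continuous function $t_0(E,c)>0$ such that every sufficiently steep weight satisfies
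\begin{equation}\label{E:steep}
n(k)\oint\mu_0\,dt+\int_{\Sigma\cap\{K\ge k\}}\big(n'(K)\mu_0+n(K)e\big)\ \ge\ t_0\,n(K^+)
\end{equation}
on each torus $\Sigma\cap\{K=k\}$ with $k\ge0$. Given a continuous function $\varepsilon_1(E,c)>0$, every sufficiently steep weight also satisfies, on each leaf,
\begin{equation}\label{E:small}
\int_{H\le E}\big|n'(K)\mu_0+n(K)e\big|\,\vol\ \le\ \varepsilon_1\,n(K^+).
\end{equation}
\end{lemma}

\begin{proof}
Along a motion, $\dot\tau^2=\Phi(\tau)$ and $\ddot\tau=\frac12\Phi'(\tau)$, where $\Phi=2(1-\tau^2)(E-W)/(I_1+m|s|^2)$ is smooth on $[-1,1]$. By Wirtinger's inequality, the periods are bounded below in terms of $\max|\Phi''|$. So $\oint\mu_0dt\ge2t_0$ for a suitable $t_0$, and the terms with $\mu_0$ in \eqref{E:steep} add up to at least $2t_0n(K^+)$.

The fibers have measure zero in $\Sigma$, and $e$ vanishes near the critical points of $H$. Hence the integral of $|e|$ over $\Sigma\cap\{K\ge K^+-d\}$ tends to zero with $d$, locally uniformly in $(E,c)$. Below this band, $n\le\varepsilon n(K^+)$. So for small $d$ and $\varepsilon$, the term with $e$ is at most $t_0n(K^+)$ in absolute value.

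For \eqref{E:small}, consider the push-forward of $\mu_0\vol|_{H\le E}$ under $K$. Its density is continuous in $(k,E,c)$. Indeed, $K$ is a submersion off the vertical rotations, the set $H=E$ has measure zero in each level of $K$, and a ball of radius $r$ about a nondegenerate critical point in dimension four contributes $O(r^2)$. The density vanishes at $k=K^+$. Splitting the integral at $K^+-d$ as before gives \eqref{E:small}.
\end{proof}

The same definitions and estimates apply with $-K$ and $K^-$ in place of $K$ and $K^+$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\nu_0(K,C)>0$ be given by a steep weight of $|K|$ on each side of $K=0$. Take it equal to $1$ near $K=0$, and constant in $K$ near the values of $K$ at the vertical rotations. Then $\nu_0\omega_0$ is positive and adapted, and by \eqref{E:om0}
$$d(\nu_0\omega_0)=F_0\,\ii_Y\vol,\qquad F_0=\mu_0\,\partial_K\nu_0+\nu_0e .$$
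The function $F_0$ vanishes near $\Eq$. Note that when $\int_\Sigma F=0$, the second term of \eqref{E:period} equals $-\int_{\Sigma\cap\{K\le k\}}F$. We use this expression for $k\le0$.

\smallskip
{\em Case} (II). Take $\nu_0$ even in $K$. Then $F_0$ is odd under the flip, so $\int_\Sigma F_0=0$. Inequality \eqref{E:steep} gives \eqref{E:period}, and Proposition~\ref{P:close} applies to $\omega'=\nu_0\omega_0$.

\smallskip
{\em Case} (I). Here the integral of $F$ has to be balanced by hand. Exchanging the roles of $K$ and $-K$ if necessary, assume that $K\ge0$ at the vertical rotation of the leaf $c_0$ with $\tau=1$. Choose constants $E_2>E_1>E_0$ such that $F_0=0$ for $H\le E_2$. Then choose constants $k_\pm$ with
$$0<k_-<K^-(E_1),\qquad K^+(E_1)<k_+<K^+(E_2),$$
and with $k_+$ different from the value of $K$ at that vertical rotation.

The region $K<-k_-/2$ contains no equilibria, and $\beta<0$ on its steady precessions. So, by a partition of unity, it carries an invariant 1-form $\eta$ with $\eta(Y)=1$ and $\eta(X)<0$. Write $d\eta\wedge dH=e_1\,\ii_Y\vol$.

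Let $n_\pm$ be steep weights vanishing exactly on $[0,k_\pm]$, with $n_+$ constant near the values of $K$ at the vertical rotations. We choose $n_-$ so that its primitive $\hat n(k)=\int_0^kn_-$ is also steep enough for Lemma~\ref{L:steep}, applied to the pair $(-\eta(X),e_1)$. For a function $f(H,C)$ with $f\ge0$ and $f_H\ge0$, put
$$\omega'=\nu\,\omega_0-f_H\,\hat n(-K)\,\eta\wedge dH,\qquad \nu=\nu_0+n_+(K)+f\,n_-(-K).$$
This form is adapted and positive, with $\mu'=\nu\mu_0-f_H\hat n\,\eta(X)$. Using \eqref{E:om0} and the identity $dH\wedge\omega_0+\eta\wedge dH\wedge dK=\eta(X)\,\ii_Y\vol$, we find $d\omega'=F\,\ii_Y\vol$, where
\begin{gather*}
F=F_0+F_+-fF_--f_HF_1,\\
F_+=n_+'\mu_0+n_+e,\qquad F_-=n_-'\mu_0-n_-e,\qquad F_1=-\hat n'\,\eta(X)+\hat n\,e_1 .
\end{gather*}
The function $F$ vanishes near $\Eq$. If $\int_\Sigma F=0$, then \eqref{E:period} follows by adding the inequalities \eqref{E:steep}: for $\nu_0$ and $n_+$ when $k\ge0$, and for $\nu_0$, $fn_-$ and $f_H\hat n$ when $k\le0$.

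It remains to solve $\int_\Sigma F=0$ with $f,f_H\ge0$. This is the linear equation
\begin{equation}\label{E:balance}
g_1f_H+g_0f=a,\qquad g_1=\int_\Sigma F_1,\quad g_0=\int_\Sigma F_-,\quad a=a_0+a_+,
\end{equation}
where $a_0=\int_\Sigma F_0$ and $a_+=\int_\Sigma F_+$. By \eqref{E:steep}, $g_0\ge0$, and $g_1>0$ for $E\ge E_1$. Since $a$ vanishes on a neighborhood of $\{E\le E_1\}$, equation \eqref{E:balance} has a smooth solution with $f=0$ for $E\le E_1$. Put $A(E)=g_0(E)/\min_{[E_1,E]}g_1$. Suppose that
\begin{equation}\label{E:growth}
a\ge0\qquad\text{and}\qquad a(E)\ge A(E)\int_{E_1}^Ea .
\end{equation}
Then $0\le f\le\int_{E_1}^Ea/g_1$, so $g_0f\le a$ and $f_H\ge0$.

The functions $A$ and $a_0$ do not depend on $n_+$, which we choose last. By \eqref{E:steep} and \eqref{E:small}, for $n_+$ sufficiently steep,
$$a_+\ge t_0\,n_+(K^+),\qquad A\int_{E_1}^Ea_+\le\tfrac12t_0\,n_+(K^+).$$
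Since $a_0=0$ for $E\le E_2$, and $K^+(E_2)>k_+$, we can also take $n_+$ so large that
$$\tfrac12t_0\,n_+(K^+)\ge|a_0|+A\int_{E_1}^E|a_0| .$$
Then \eqref{E:growth} holds, and Proposition~\ref{P:close} applies.

\smallskip
In both cases, gluing in $C$ gives a closed positive adapted form on $N$. It makes the level sets of $C$ the symplectic leaves of a Poisson bracket with $X=\mu\{\cdot,H\}$.
\end{proof}

\begin{remark}\label{R:reduce}
The bracket of Theorem~\ref{T:main} descends to a Poisson bracket of rank at most two on $N/S^1=\M/G$. Such a bracket remains Poisson when multiplied by $\mu$. So for these solids we recover the hamiltonization on $\M/G$, with no change of time, proved in \cite{Bal}.
\end{remark}

\section{Examples: Routh spheres and prolate ellipsoids}

Only (H3) requires work. Put
$$\varrho=\frac{I_3\se}{P},\qquad \Xi=\frac{\sqrt{\sk\,(I_3+mhR\varrho)}}{\sbb}.$$
On a steady precession with $\ell>0$ we have $\alpha y>0$ and $U''=\alpha y\,\ell'/\ell$. By \eqref{E:Wtt} and the inequality between the arithmetic and geometric means, $W_{\tau\tau}>0$ there provided that $\sk>0$ and
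\begin{equation}\label{E:crit}
2\Xi+(1-\tau^2)\Big(\log\frac{\ell\sqrt P}{\sbb}\Big)'>2\tau .
\end{equation}

\subsection{The Routh sphere}

Consider a sphere of radius $r$ whose center of mass lies at distance $l\in(0,r)$ from its center, so that $h=r+l\tau$. We assume $I_3\le2I_1$, as holds for any distribution of mass.

\begin{corollary}\label{C:Routh}
The heavy Routh sphere is hamiltonizable on $\M/E(2)$ if $0\le I_3-I_1\le ml(r+l)$.
\end{corollary}

\begin{proof}
We are in case (I), and $\sa=(\delta-ml^2)\tau-mlr\le0$. Here $\sk=\sbb$, so $\Xi^2$ is a convex combination of $1$ and $\varrho$. With $\Gamma=\delta(I_3+mr^2)-ml^2I_3$, one computes
$$I_3\se-P=(1-\tau^2)\Gamma,\qquad \Big(\log\frac{\sqrt P}{\sbb}\Big)'=\frac{mrz\Gamma}{P\sbb}.$$
So \eqref{E:crit} becomes $2\Xi+\zeta(\Xi^2-1)>2\tau$, where $\zeta=z/h$ lies in $(\tau,1)$. Since $\delta\ge0$,
$$I_1+mh^2\le\se\le I_3+mh^2,\qquad I_1(I_3+m|s|^2)\le P\le I_3(I_1+m|s|^2).$$
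Therefore $h^2/|s|^2\le\varrho\le I_3/I_1\le2$. Moreover, $l<r$ implies $h^2/|s|^2>(1+\tau)/2$.

If $\Xi\ge1$, then $|\Xi^2-3|\le2\Xi$, so $2\Xi+\zeta(\Xi^2-1)\ge2\zeta>2\tau$. If $\Xi<1$, then $\Xi^2\ge\varrho>(1+\tau)/2$, so
$$2\Xi+\zeta(\Xi^2-1)\ge2\Xi+\Xi^2-1\ge4\Xi^2-2>2\tau .\qedhere$$
\end{proof}

\subsection{The prolate ellipsoid}

Consider an ellipsoid with semi-axes $\sqrt b,\sqrt b,\sqrt c$, where $b<c$, whose center of mass is its center. Then $h^2=b+(c-b)\tau^2$.

\begin{corollary}\label{C:ellipsoid}
The heavy prolate ellipsoid is hamiltonizable on $\M/E(2)$ if
$$\frac bc\,I_1\le I_3\le I_1+m(c-b).$$
In particular, this holds for every homogeneous prolate ellipsoid.
\end{corollary}

\begin{proof}
We are in case (II), and $\sa=(\delta-m(c-b))\tau$, so (H2) holds. We have $R=b/h$, $R_1=bc/h^3$ and $z=c\tau/h$. Thus $\sbb=I_3+mb$ is constant, and
$$\sk=I_3+mb\Big(\frac{b(1-\tau^2)}{h^2}+\frac{c^2\tau^2}{h^4}\Big)\ge\sbb .$$
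At a steady precession with $\tau=0$ we have $\alpha y=0$, so $W_{\tau\tau}>0$ by \eqref{E:Wtt}. By symmetry it remains to consider $\tau>0$. There $\ell'>0$, and
$$P'=2mR_1\tau(I_3c-I_1b)/h\ge0 .$$
In particular $P\le P(1)=I_3(I_1+mc)$. Since $\se\ge\tau^2(I_1+mc)$, we get $\varrho\ge\tau^2$, and hence $\Xi\ge\tau$. This proves \eqref{E:crit}. For a homogeneous ellipsoid, $I_1=m(b+c)/5$ and $I_3=2mb/5$ satisfy both inequalities.
\end{proof}

\begin{remark}
The values $m=1$, $I_1=1$, $I_3=3/2$, $b=1$, $c=4$ appearing in \cite{BKK} satisfy the hypothesis of Corollary~\ref{C:ellipsoid}. For the bodies of both corollaries, Theorem~\ref{T:class} and Remark~\ref{R:family} show that no semi-basic gauge transformation gives a hamiltonization on $\M/E(2)$, and that there is no hamiltonization at all when $\mathrm g=0$.
\end{remark}

\end{document}
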